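\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A Weyl law for roots of extremizers]{A Weyl law for the roots of extremizers\\ in the sign uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gon\c{c}alves, Oliveira e Silva and Steinerberger proved that extremizers for the sign uncertainty principle of Bourgain, Clozel and Kahane have infinitely many double roots. We locate these roots in high dimensions, for both Fourier eigenvalues $\pm1$. For fixed $\lambda$ and all large $d$, every radial extremal eigenfunction has finitely many roots between its last sign change and the radius $\lambda\sqrt d$. Their density in the variable $|x|^2/2$ is the positive solution of $\rho=\tanh(\pi^2|x|^2\rho/d)$, with an error $O(\log^4d)$ in the counting function. All but $O(\log^2d)$ of them have order exactly two and are common to all extremizers. We also show that in each large fixed dimension the upper density of the roots is at least $1-O(2^{-d})$.
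\end{abstract}

\maketitle

\section{Introduction and main results}
Our convention for the Fourier transform on $\R^d$ is
$$\widehat f(y)=\int_{\R^d}f(x)e^{-2\pi i x\cdot y}\,dx.$$

\subsection{Setup}
For a continuous real-valued function $f$, let $A(f)$ be the smallest $r$ such that $f(x)\geq0$ whenever $|x|\geq r$. For $\eps\in\{+1,-1\}$, put
$${\bf A}_\eps(d):=\inf\{A(f): 0\neq f\in L^1(\R^d),\ \widehat f=\eps f,\ \widehat f(0)\leq0\}.$$
The sign uncertainty principle says that this number is positive. The case $\eps=+1$ is due to Bourgain, Clozel and Kahane \cite{BCK}. The case $\eps=-1$ arose from the linear programming bound for sphere packing \cite{CE,CG}, and is equivalent to the spinless modular bootstrap for free bosons \cite{HMR}.

By an \emph{extremizer} we mean a nonzero radial $f\in L^1(\R^d)$ with $\widehat f=\eps f$, $f(0)=0$ and $A(f)={\bf A}_\eps(d)$. We write $f(r)$ for its value at $|x|=r$, and call $r\geq{\bf A}_\eps(d)$ a \emph{root} if $f(r)=0$. The following was proved in \cite{GOS} for $\eps=+1$, and in \cite{CG} for $\eps=-1$.

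\begin{theorem}[Gon\c{c}alves, Oliveira e Silva \& Steinerberger; Cohn \& Gon\c{c}alves]\label{known}
Extremizers exist in every dimension, and each of them has infinitely many roots.
\end{theorem}

The constant is known exactly for $\eps=+1$, $d=12$ \cite{CG}, and for $\eps=-1$, $d\in\{1,2,8,24\}$; see \cite{V,CKMRV,CG,X}. It was recently shown in \cite{O} that ${\bf A}_\eps(d)\sim\sqrt d/\pi$, as conjectured in \cite{ACHLT}. That proof constructs nearly optimal functions and does not describe the optimal ones. Apart from the exactly solved cases, we know of no theorem in the literature that locates the roots in Theorem \ref{known}. It is pointed out in \cite{GOS} that they might even fill intervals.

\subsection{The distribution of the roots}
For $\beta\geq0$, let $\rho(\beta)$ be the largest solution of
$$\rho=\tanh(\beta\rho),$$
so that $\rho(\beta)=0$ for $\beta\leq1$. (This is the magnetization curve of the Curie--Weiss model.) Define
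$$\Phi(\beta):=\int_0^\beta\rho(b)\,db=\artanh\rho(\beta)-\sum_{j=0}^\infty\frac{\rho(\beta)^{2j+1}}{(2j+1)^2}.$$
Let $N_f(R)$ be the number of distinct roots $r\leq R$ of $f$. Our main result is the following.

\begin{theorem}\label{weyl}
For every $\lambda>0$ there are constants $d_0$ and $C$ such that the following holds for all $d\geq d_0$, both signs $\eps$, and every extremizer $f$.
\begin{itemize}
\item[(a)] The number $N_f(\lambda\sqrt d)$ is finite, and
$$\Big|N_f(R)-\frac{d}{2\pi^2}\,\Phi\Big(\frac{\pi^2R^2}{d}\Big)\Big|\leq C\log^4d\qquad\text{for }0\leq R\leq\lambda\sqrt d.$$
\item[(b)] With at most $C\log^2d$ exceptions, the roots $r\leq\lambda\sqrt d$ satisfy $f'(r)=0<f''(r)$, and are roots of every other extremizer for the same $d$ and $\eps$.
\end{itemize}
\end{theorem}

Thus, for each $\theta>0$, the root with index $\lfloor\theta d\rfloor$ is asymptotic to $\pi^{-1}\sqrt{\Phi^{-1}(2\pi^2\theta)\,d}$. The constant $1/\pi$ is the left endpoint of the limiting distribution. At the other end, $\Phi(\beta)=\beta-\pi^2/8+o(1)$ as $\beta\to\infty$, so the main term approaches
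$$\frac{R^2}{2}-\frac d{16}.$$
Up to a bounded error, this is the counting function of the generalized free fermion spectrum, which appears in \cite{HMR} and in the numerical experiments of \cite{ACHLT}. The formula is accurate already for $d=24$: at the first three vector lengths $2,\sqrt6,\sqrt8$ of the Leech lattice, where $N_f$ jumps to $1,2,3$, the main term is about $0.55$, $1.51$, $2.50$.

Cohn and Gon\c{c}alves \cite[\S2]{CG} conjectured that ${\bf A}_\eps(d)$ is always certified by a discrete summation formula. Our proof shows that the certifying measure of Proposition \ref{dual} below has finitely many nodes up to the radius $\lambda\sqrt d$, and that these are the roots of $f$ with $O(\log^2d)$ exceptions.

\subsection{Large radii}
The constants in Theorem \ref{weyl} depend on $\lambda$, and we do not prove that the roots are discrete on the whole half-line. We do obtain a lower bound for their number when $d$ is fixed and $R\to\infty$.

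\begin{theorem}\label{density}
There is an absolute constant $C$ such that, for all sufficiently large $d$ and both signs, every extremizer $f$ satisfies
$$\liminf_{a\to0^+}\ a\sum_{r\text{ a root of }f}e^{-ar^2/2}\geq1-C2^{-d},
\qquad\text{and hence}\qquad
\limsup_{R\to\infty}\frac{N_f(R)}{R^2/2}\geq1-C2^{-d}.$$
\end{theorem}

For the known extremizers in dimensions $8$, $12$ and $24$, both limits equal $1$.

\subsection{Overview}
In \S\ref{sec:tools} we study an explicit conformal map and recall two tools from complex analysis. In \S\ref{sec:red} we construct a dual measure supported on the roots, and bound the Mellin transforms of $f$ and of this measure. The use of the maximum principle for the Mellin transform of $f$ in the critical strip comes from \cite{O}. The duality is of a standard kind; compare \cite{CG,CLS}. Among the results quoted above, the proofs use only the existence of extremizers.

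Theorem \ref{weyl} is proved in \S\ref{sec:weyl}. The main point is that, near the real axis, $f$ and the Cauchy transform of the dual measure obey reciprocal exponential bounds. Since $f$ vanishes on the support of the measure, both bounds are nearly attained. Moreover, the double roots of $f$ cancel the poles of the derivative of the Cauchy transform. The product of the two is therefore a holomorphic function with few zeros, and the argument principle applies. Theorem \ref{density} is proved in \S\ref{sec:density} by a pair correlation argument.

\section{A conformal map and two tools from complex analysis}\label{sec:tools}
From now on $k=d/2$ is large. The letters $c,C$ denote positive constants which do not depend on $d$, $\eps$ or $f$, and which may change from line to line. Once a parameter $X$ has been fixed, they may depend on it.

\subsection{The model phase}
On the strip $|\Re\omega|<1$, define
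$$L(\omega):=\log\Big(\frac{\pi\omega}2\cot\frac{\pi\omega}2\Big),\qquad S(\omega):=\int_0^\omega L,$$
with $L(0)=0$. The function $L$ is even and real on both axes, so $\Re S=0$ on the imaginary axis. We have
\begin{equation}\label{Lid}
L'(\omega)=\frac1\omega-\frac\pi{\sin\pi\omega},\qquad
L(\omega)+L(-1-\omega)=\log\frac{\pi^2(-\omega)(1+\omega)}4\quad(-1<\Re\omega<0).
\end{equation}
For real $y$, $L(iy)\geq\log|y|$ and $L(iy)\geq c\log(1+y^2)$. On $|\Re\omega|\leq1/2$ the function $L''$ is bounded, and $L(\xi)\leq-c\xi^2$ for real $\xi$. Taylor's formula therefore gives
$$L(iy)-C\xi^2\leq\Re L(\xi+iy)\leq C_0y^2-c\xi^2$$
with an absolute constant $C_0$. Integrating in $\xi$, we obtain
\begin{equation}\label{Sbounds}
c\alpha^3-C_0\alpha y^2\leq\Re S(-\alpha+iy)\leq C\alpha^3-\alpha L(iy)\qquad(0\leq\alpha\leq1/2).
\end{equation}
Finally, $|\Re L(\omega)|\leq C+|\log|1+\omega||$ for $-1<\Re\omega\leq1/2$. Hence
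\begin{equation}\label{shift}
k\Re S(w'/k)=k\Re S(w/k)+O(\log(k+|w|))
\end{equation}
whenever $w'-w\in[-3,3]$ and the real parts of $w,w'$ lie in $[-k+1,3]$.

\subsection{The conformal map}
Let $Q:=\{-1/2<\Re\omega<0,\ \Im\omega>0\}$ and $\Omega:=L(Q)$.

\begin{lemma}\label{conformal}
The function $L$ maps $\overline Q$ homeomorphically onto $\overline\Omega$. The domain $\Omega$ lies in a strip $0<\Im u<C$. Its boundary consists of the half-line $[\log\frac\pi4,\infty)$ and the curve $L(-\frac12+iy)$, $y>0$, which lies in the open upper half-plane. The inverse map $u\mapsto\omega(u)$ satisfies $\Im\omega'>0$ on $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{Lid}, $\Im L'$ vanishes on $(-1,0]$ and is negative at $iy$ and $-1+iy$ for $y>0$. Also, $L'\to0$ at $i\infty$, and $L'(\omega)-1/(\omega+1)$ is holomorphic at $-1$. By the maximum principle, $\Im L'<0$ for $-1<\Re\omega\leq0$, $\Im\omega>0$. Since also $L'>0$ on $(-1,0)$, the mean of $L'$ over any segment in $\overline Q$ is nonzero. So $L$ is injective on $\overline Q$. Integrating $L'$ horizontally from the imaginary axis gives $\Im L>0$ for $\Re\omega<0<\Im\omega$. As $\omega\to\infty$ in $\overline Q$, we have $\Re L\to\infty$ and $\Im L\to0$. The assertions follow.
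\end{proof}

In particular, $\Omega$ contains an upper half-neighborhood of each compact subinterval of $(\log\frac\pi4,\infty)$. Note that $\log\frac\pi4<-\frac15$. On $\overline\Omega$, define
$$\psi(u):=S(\omega(u))-u\,\omega(u),\qquad h:=\Re\psi,\qquad\text{so that }\psi'=-\omega,\quad\psi(0)=0.$$
For real $x\leq0$, $\psi(x)$ is real and nonpositive. For $x>0$ we have $\omega(x)=iy$ with $e^x=\frac{\pi y}2\coth\frac{\pi y}2$, which means that $\frac{\pi y}2=e^x\rho(e^x)$. Hence, on the real boundary of $\Omega$,
\begin{equation}\label{phase}
\Im\psi(x)=-\frac2\pi\Phi(e^x),\qquad h(x)\leq0,\qquad h(x)=0\ \text{ if }x\geq0.
\end{equation}

The point $\omega(u)$ is a saddle point of the function
$$E_u(\omega):=\Re(S(\omega)-u\omega),$$
whose value there is $h(u)$. We need paths across it in both directions.

\begin{lemma}\label{paths}
Let $X\geq2$, let $Y$ be sufficiently large in terms of $X$, and let $\delta>0$ be sufficiently small in terms of $X$ and $Y$. Then
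$$\Pi:=\{-1/5<\Re u<X,\ 0<\Im u<\delta\}\subset\Omega.$$
For each $u\in\Pi$, the set $\overline Q\cap\{|\omega|\leq2Y\}$ contains
\begin{itemize}
\item[(i)] a path from a real point to $-\frac12+iY$ on which $E_u\leq h(u)$, and
\item[(ii)] a path from $-\frac12$ to a point of the imaginary axis on which $E_u\geq h(u)$.
\end{itemize}
The lengths of these paths are bounded uniformly in $u$.
\end{lemma}

\begin{proof}
Write $u=x+i\eta$. Along the line $v=u+re^{i\theta}$,
$$\frac d{dr}E_u(\omega(v))=r\Re\big(e^{2i\theta}\omega'(v)\big)=
\begin{cases}-r\Im\omega'(v),&\theta=\pi/4,\\ \phantom{-}r\Im\omega'(v),&\theta=3\pi/4.\end{cases}$$
Follow each of these two lines from the real axis, through $u$, until it first leaves $\Omega$. The images under $\omega$ are arcs ending on $\Re\omega=-\frac12$. We have $E_u\leq h(u)$ on the first and $E_u\geq h(u)$ on the second. The arcs lie in a bounded set depending only on $X$. Their lengths are bounded, since $|\omega'(v)|\leq C|v|^{-1/2}$ on bounded parts of $\Omega$. Each of the two segments contains a piece of fixed length inside a fixed compact subset of $\Omega$. Hence $|E_u-h(u)|\geq c_0$ at the endpoints on $\Re\omega=-\frac12$, where $c_0>0$ depends only on $X$.

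On that vertical line, $\partial_yE_u=\eta-\Im L\leq\delta$. If $\delta Y<c_0$, we may thus continue the first arc up to $-\frac12+iY$, and the second down to $-\frac12$, without violating the inequalities.

The other endpoint of the first arc is $\omega(x-\eta)$. If it is not real, we continue down the imaginary axis to $0$, using $E_u(iy)=\eta y$. The other endpoint of the second arc is $\omega(x+\eta)$. If it is not on the imaginary axis, we continue along the real axis to $0$; there $E_u$ has derivative $L-x>0$.
\end{proof}

\subsection{Tame functions}
Put $\Lambda:=\log^2k$. Consider a holomorphic function $g$, depending on $d$, $\eps$ and $f$, on a fixed domain. We call $g$ \emph{tame} if $|g|\leq e^{C_T\Lambda}$ on every compact subset $T$, and $\max_{T_0}|g|\geq e^{-C\Lambda}$ for some fixed compact subset $T_0$.

A sequence of subharmonic functions on a domain which is locally bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{H}. So if $g$ is tame, then $\Lambda^{-1}\log|g|$ is bounded in $L^1_{\rm loc}$. It follows that products and restrictions of tame functions are tame, and that a tame function has $O(\Lambda)$ zeros in each compact subset.

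We will also use a version of Backlund's lemma; compare \cite[\S3.9 and \S9.4]{T}.

\begin{lemma}\label{backlund}
Let $H\geq1$. Suppose that $g$ is holomorphic with $|g|\leq e^H$ on a disc, and that $|g|\geq e^{-H}$ somewhere in the concentric closed disc of half the radius. Then $\arg g$ changes by $O(H)$ along any segment in the smaller disc on which $g\neq0$.
\end{lemma}

\begin{proof}
Let the radius be $1$. By Jensen's formula, $g$ has $O(H)$ zeros in the disc of radius $3/4$. Divide out the corresponding Blaschke factors of that disc; each changes its argument by at most $2\pi$ along the segment. By the Borel--Carath\'eodory inequality, the quotient has logarithmic derivative $O(H)$ on the disc of radius $1/2$.
\end{proof}

\section{Preliminary reductions}\label{sec:red}

\subsection{Logarithmic coordinates}
Let $f$ be an extremizer with $\|f\|_{L^1}=1$. Then $|f|\leq1$ and $\int f=0$. Write $f(x)=F(t)$, and put
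$$t=\frac{|x|^2}2=t_*e^u,\qquad t_*:=\frac k{\pi^2},\qquad\gamma(s):=(2\pi)^{-s}\Gamma(s).$$
Let $t_1$ and $u_1$ be the values of $t$ and $u$ at $|x|={\bf A}_\eps(d)$. Lebesgue measure on $\R^d$ becomes $t^{k-1}dt/\gamma(k)$. Therefore the function $\varphi(u):=F(t)t^k/\gamma(k)$ satisfies
\begin{equation}\label{mass}
\int_\R|\varphi|=1,\qquad\varphi\geq0\ \text{ on }[u_1,\infty),\qquad\int_{-\infty}^{u_1}|\varphi|\geq\frac12.
\end{equation}
We will use the scales
$$\ell:=\Big(\frac{\log k}k\Big)^{2/3},\qquad a_0:=(k^2\log k)^{1/3},\qquad\text{for which}\quad a_0\ell=a_0^3/k^2=\log k.$$

\subsection{The Mellin transform of an extremizer}
The function $M(w):=\int_\R\varphi(u)e^{wu}du$ is holomorphic for $-k<\Re w<0$ and continuous up to $\Re w=0$.

\begin{lemma}\label{Mlemma}
For $-k/2\leq\Re w\leq0$,
\begin{equation}\label{Mbound}
|M(w)|\leq(k+|w|)^Ce^{k\Re S(w/k)}.
\end{equation}
Consequently $u_1\geq-C\ell$, and for each fixed $B\geq1$,
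\begin{equation}\label{leftdecay}
|\varphi(u)|\leq k^{C_B}e^{Ba_0u}\qquad(u\in\R).
\end{equation}
\end{lemma}

\begin{proof}
For $z>0$ we have $\int fe^{-\pi z|x|^2}dx=\eps z^{-k}\int fe^{-\pi|x|^2/z}dx$. Taking Mellin transforms in $z$ gives
$$M(w)=\eps\,\Xi(w)M(-k-w),\qquad\Xi(w):=t_*^{-k-2w}\frac{\gamma(k+w)}{\gamma(-w)}.$$
By Stirling's formula, for $-k+1\leq\Re w\leq-1$, the number $\log|\Xi(w)|$ differs by $O(\log(k+|w|))$ from the real part of
$$(k+w)\log\frac{k+w}{2\pi et_*}+w\log\frac{-w}{2\pi et_*}=kS(w/k)-kS(-1-w/k).$$
The two sides here agree because they vanish at $w=-k/2$ and, by \eqref{Lid}, have the same derivative. In view of \eqref{shift},
\begin{equation}\label{Xi}
\log|\Xi(w)|=k\Re S(w/k)+O(\log(k+|w|))\qquad(\Re w=-k+1).
\end{equation}
On $\Re w=0$ we have $|M|\leq1$. On $\Re w=-1$ we have $|M|\leq2t_*\int|f||x|^{-2}dx\leq Ck$. Hence, for a suitable integer $n=O(1)$, the function $M(w)e^{-kS(w/k)}(w-k)^{-n}$ is bounded by $C$ on both edges of the strip $-k+1\leq\Re w\leq0$. The Phragm\'en--Lindel\"of principle gives \eqref{Mbound}.

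For $a=Ba_0$, inequalities \eqref{Mbound} and \eqref{Sbounds} yield
\begin{equation}\label{Mline}
|M(-a+i\sigma)|\leq k^{C_B}(k+|\sigma|)^C(1+\sigma^2/k^2)^{-ca}.
\end{equation}
Inversion along this line gives \eqref{leftdecay}. Taking $B=1$ and using \eqref{mass}, we get $e^{a_0u_1}\geq k^{-C}$, that is, $u_1\geq-C\ell$.
\end{proof}

\subsection{The dual measure}

\begin{proposition}\label{dual}
For large $d$ there is a positive measure $\nu$ on $[t_1,\infty)$, depending only on $d$ and $\eps$, such that $Z(z):=\int e^{-2\pi zt}d\nu(t)$ converges for $\Re z>0$ and
\begin{equation}\label{modular}
Z(z)+\eps z^{-k}Z(1/z)=z^{-k}+\eps.
\end{equation}
For every extremizer, $F$ vanishes on $\supp\nu$.
\end{proposition}

\begin{proof}
For $0<z<1$, the function $g_z:=e^{-2\pi zt}+\eps z^{-k}e^{-2\pi t/z}$ is a Fourier eigenfunction on $\R^d$ with eigenvalue $\eps$ and integral $z^{-k}+\eps$. Lemma \ref{Mlemma} gives $4\pi t_1\geq k$, and $1/z-z>2\log(1/z)$. So on $[t_1,\infty)$, the function $g_z$ lies between two positive multiples of $e^{-2\pi zt}$.

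Let $\mathcal V$ be the real span of the $g_z$. If $g\in\mathcal V$ is nonnegative on $[t_1,\infty)$, then $\int g\,dx\geq0$. Otherwise, adding a small multiple of $g_{1/2}$ would give an eigenfunction with negative integral that is positive on a neighborhood of $[t_1,\infty)$, contrary to the definition of ${\bf A}_\eps(d)$.

The space $\mathcal V$ is spanned by positive continuous functions on $[t_1,\infty)$, and each of its elements is $o(g_z)$ at infinity for some $z$. By Choquet's theorem on adapted spaces \cite[Chapter 1]{S}, every positive linear functional on such a space is given by a positive Radon measure. So there is $\nu$ with $\int g_z\,d\nu=z^{-k}+\eps$. This is \eqref{modular} for $0<z<1$, and the general case follows by analytic continuation.

By \eqref{modular}, $Z(z)=O(z^{-k})$ as $z\to0^+$, so $\nu$ is tempered. Differentiating \eqref{modular} at $z=1$ gives $\int(g+\eps\widehat g)\,d\nu=\int(g+\eps\widehat g)\,dx$ when $g$ is a polynomial in $t$ times $e^{-2\pi t}$. By density, this holds for all radial Schwartz functions $g$.

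Let $T_s$ be the heat semigroup of the harmonic oscillator $\pi|x|^2-\Delta/4\pi$. It has a positive Gaussian kernel, and commutes with rotations and with the Fourier transform. Therefore
$$\int T_sf\,d\nu=\int T_sf\,dx=\eps\,T_sf(0)\to0\qquad(s\to0^+).$$
The negative part $f^-$ is continuous, has compact support, and vanishes on $\supp\nu$. Hence $\int T_sf^-d\nu\to0$ by dominated convergence. Fatou's lemma now gives $\int f^+d\nu=0$.
\end{proof}

\subsection{The Mellin transform of the dual measure}
Let $\kappa$ be the measure $\gamma(k)t^{-k}d\nu(t)$, written in the variable $u$. Then $\supp\kappa\subset[u_1,\infty)$, and $\varphi=0$ on $\supp\kappa$. For $\Re w>0$, put
$$K(w):=\int e^{-wu}d\kappa(u)=\gamma(k)\,t_*^w\int t^{-k-w}d\nu(t).$$
Identity \eqref{modular} gives
$$\gamma(s)\int t^{-s}d\nu(t)=\frac1{s-k}+\frac\eps s+\int_1^\infty Z(z)\big(z^{s-1}-\eps z^{k-s-1}\big)dz.$$
Thus $K(w)-1/w$ extends to an entire function, real on $\R$, which grows at most exponentially in vertical strips. Moreover, $K(w)=-\eps K(-k-w)/\Xi(w)$.

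\begin{lemma}\label{Klemma}
We have $|u_1|\leq C\ell$, and
\begin{equation}\label{Kbound}
|wK(w)|\leq(k+|w|)^Ce^{-k\Re S(w/k)}\qquad(-k/2\leq\Re w\leq1).
\end{equation}
\end{lemma}

\begin{proof}
Let $D:=K(1)<\infty$. Then $|K|\leq D$ on $\Re w=1$. On $\Re w=-k-1$, the functional equation and the recursion for $\Gamma$ give
$$|K(w)|\leq D/|\Xi(w)|\leq D(k+|w|)^C/|\Xi(w+2)|.$$
Apply the Phragm\'en--Lindel\"of principle to $wK(w)e^{kS((w+2)/k)}(w-k)^{-n}$ between these two lines, using \eqref{Xi} and \eqref{shift}. This proves \eqref{Kbound} with an extra factor $D$ on the right. We now show that $D\leq k^C$.

For a constant $B\geq1$, set
$$a=Ba_0,\qquad b=2C_0a/k^2,\qquad p(u)=e^{au-u^2/4b}.$$
Then $\int p(u)e^{wu}du=\sqrt{4\pi b}\,e^{b(w+a)^2}$ and $e^{ba^2}=k^{2C_0B^3}$. For real $v$, we have
$$\int p(u-v)\,d\kappa(u)=\frac{\sqrt{4\pi b}}{2\pi i}\int_{\Re w=1}e^{b(w+a)^2}K(w)e^{wv}dw.$$
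Move the line to $\Re w=-a$, crossing the pole at $0$. On the new line, \eqref{Sbounds} gives $-k\Re S(w/k)\leq\frac b2(\Im w)^2-cB^3\log k$. Therefore
\begin{equation}\label{quadrature}
\int p(u-v)\,d\kappa(u)=\sqrt{4\pi b}\,k^{2C_0B^3}+O\big(Dk^{C-cB^3}e^{-av}\big),
\end{equation}
where $c$ and $C$ do not depend on $B$.

For large $k$ we have $p\geq1/2$ on $[0,1/k]$. For $v\geq u_1$ we have $e^{-av}\leq k^{CB}$, by Lemma \ref{Mlemma}. Multiply \eqref{quadrature} by $e^{-v}$ and sum over $v=u_1+j/k$, $j\geq0$. This gives
$$D\leq k^{C+2C_0B^3}+Dk^{C+CB-cB^3}.$$
For a sufficiently large $B$ the last term is at most $D/2$. Hence $D\leq k^C$, and \eqref{Kbound} follows.

Finally, suppose that $u_1\geq4ab=8C_0B^2\ell$. Then $p(u)\leq2e^{-u}$ on $\supp\kappa$. So \eqref{quadrature} with $v=0$ gives $k^{2C_0B^3}\leq k^C$, with $C$ independent of $B$. This is false for large $B$, and so $u_1\leq C\ell$.
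\end{proof}

\noindent{\it Remark.} The bound $|u_1|\leq C\ell$ recovers the theorem ${\bf A}_\eps(d)\sim\sqrt d/\pi$ of \cite{O}. The rate will be needed in Lemma \ref{moment}.

\section{Proof of Theorem \ref{weyl}}\label{sec:weyl}
Fix $X\geq2$ with $e^{X-1}\geq\pi^2\lambda^2$. Since $e^u=\pi^2|x|^2/d$, we must count the zeros of $\varphi$ in subintervals of $[u_1,X-1]$.

\subsection{Two holomorphic functions}
Invert the transform $M$ along $\Re w=-k/2$, and split the integral at height $kY$:
$$\varphi=\varphi_0+\vartheta,\qquad\varphi_0(u):=\frac1{2\pi i}\int_{k(-1/2-iY)}^{k(-1/2+iY)}M(w)e^{-wu}dw.$$
The function $\varphi_0$ is entire and real on $\R$. At $w=k(-\frac12+iy)$ and for real $x\leq X$, inequalities \eqref{Mbound} and \eqref{Sbounds} give $|M(w)e^{-wx}|\leq(k+|w|)^C(C/|y|)^{k/2}$. So we can fix $Y$ large enough for Lemma \ref{paths} and such that
\begin{equation}\label{tail}
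|\vartheta^{(j)}(x)|\leq e^{-k}(2kY)^j\qquad(x\leq X,\ 0\leq j\leq k/4).
\end{equation}
Then fix $\delta<1/10$ and $\Pi$ as in Lemma \ref{paths}.

For $\Im u>0$, define
$$U(u):=\frac1{\pi i}\int_{-k/2}^{i\infty}K(w)e^{wu}dw,$$
along a path in $k\overline Q\setminus\{0\}$ that eventually follows the imaginary axis. We may replace this path by the segment $[-k/2,1]$, indented above $0$, followed by the ray $[1,1+i\infty)$. This gives
\begin{equation}\label{cauchy}
1+U(u)=\frac i\pi\int\frac{e^{u-v}}{u-v}\,d\kappa(v)-\frac i\pi\,{\rm p.v.}\!\int_{-k/2}^1K(w)e^{wu}dw.
\end{equation}
The principal value is an entire function of $u$, real on $\R$. Thus $1+\Re U(x+i\eta)$ tends weakly to $\kappa$ as $\eta\to0^+$.

\begin{lemma}\label{reciprocal}
For $u\in\Pi$ and $j\geq0$,
$$|\varphi_0^{(j)}(u)|\leq k^C(2kY)^je^{kh(u)},\qquad|U(u)|\leq\Big(\frac k{\Im u}\Big)^Ce^{-kh(u)}.$$
\end{lemma}

\begin{proof}
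Put $w=k\omega$ and $\eta=\Im u$. By \eqref{Mbound} and \eqref{Kbound}, the two integrands are bounded by
$$(k+|w|)^C|w|^je^{kE_u(\omega)}\qquad\text{and}\qquad(k+|w|)^C|w|^{-1}e^{-kE_u(\omega)}.$$
For $\varphi_0$, use path (i) of Lemma \ref{paths} together with its mirror image in the real axis. On the mirror image the bound persists, because $E_u(\overline\omega)=E_u(\omega)-2\eta\Im\omega$.

For $U$, use path (ii) and continue up the imaginary axis, where $E_u$ increases with slope $\eta$. If the path meets the disc $|w|\leq1$, join its first and last points in that disc by an arc of the unit circle. This changes $kE_u$ by $O(1)$.
\end{proof}

\subsection{Both bounds are nearly attained}
We first show that $\varphi$ cannot have many very small moments. Let $I=[-\frac1{10},\frac1{10}]$. For positive integers $m$ and $N$, put
$$\chi(u):=\big(1-(10u)^{2m}\big)^N,\qquad\mu_j:=\int_Iu^j\chi(u)\varphi(u)\,du.$$

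\begin{lemma}\label{moment}
There are constants $m$ and $C_2$ such that, for every $N\leq k$, some $j\geq0$ satisfies $|\mu_j|\geq e^{-C_2\Lambda}$.
\end{lemma}

\begin{proof}
By \eqref{leftdecay} and $|u_1|\leq C\ell$, for each fixed $B$ we have
\begin{equation}\label{expmoment}
\int_{-\infty}^{\max(u_1,0)}|\varphi(u)|e^{Ba_0|u|}du\leq k^{C_B}.
\end{equation}
Inversion gives $|\varphi(u)|\leq e^{a_0u}\int|M(-a_0+i\sigma)|d\sigma$. By \eqref{mass} and $u_1\leq C\ell$, the last integral is at least $k^{-C}$. By \eqref{Mline}, the range $|\sigma|\geq C'a_0$ contributes less than half of this if $C'$ is large. So there are a constant $C_1$ and a point $w_0$ with
$$\Re w_0=-a_0,\qquad|w_0|\leq C_1a_0,\qquad|M(w_0)|\geq3k^{-C_1}.$$

On $\R$ we have $0\leq1-\chi{\bf 1}_I\leq N(10u)^{2m}\leq C_mk\,a_0^{-2m}e^{a_0|u|}$. By \eqref{mass} and \eqref{expmoment}, a sufficiently large constant $m$ therefore gives
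$$\Big|\int_I\chi\varphi\,e^{w_0u}du\Big|\geq2k^{-C_1}.$$
For even $n$ and real $u$, Taylor's formula gives
$$\Big|e^{w_0u}-\sum_{j<n}\frac{(w_0u)^j}{j!}\Big|\leq\frac{|w_0|^nu^n}{n!}\max(1,e^{-a_0u}).$$
For $u\geq u_1$ the maximum is at most $k^C$. Since $\varphi\geq0$ there,
$$\int_{I\cap[u_1,\infty)}u^n\chi|\varphi|\,du\leq|\mu_n|+\int_{-\infty}^{u_1}u^n|\varphi|\,du.$$
For $u<u_1$ we use $|w_0u|^n/n!\leq2^{-n}e^{2C_1a_0|u|}$ and \eqref{expmoment}. Since $|w_0|\leq k$, we conclude that
$$2k^{-C_1}\leq k^{C+n}\max_{j\leq n}|\mu_j|+k^C2^{-n},$$
with $C$ independent of $n$ and $N$. Choose $n=O(\log k)$ so that the last term is at most $k^{-C_1}$.
\end{proof}

\begin{proposition}\label{tame}
The functions $\varphi_0e^{-k\psi}$ and $U'e^{k\psi}$ are tame on $\Pi$.
\end{proposition}

\begin{proof}
Take $N=\lceil2C_2\Lambda\rceil$, let $j$ be given by Lemma \ref{moment}, and put $p(u)=u^j\chi(u)$. Let $\mathcal C$ be the path from $-\frac1{10}$ to $\frac1{10}$ along the three upper sides of the rectangle with base $I$ and height $\delta/2$.

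For fixed $k$, formula \eqref{cauchy} gives $U(x+i\eta)=O(1/\eta)$ on $I$, and $\int_I|U(x+i\eta)|dx=O(\log(1/\eta))$. Since $p$ vanishes at the ends of $I$, we may push $\mathcal C$ down to $I$, and we obtain
$$\Re\int_{\mathcal C}p\,\varphi_0U\,du=\int_Ip\,\varphi_0\,d\kappa-\int_Ip\,\varphi_0\,dx.$$
On the right, replace $\varphi_0$ by $\varphi$. By \eqref{tail} and $\kappa(I)\leq2K(1)\leq k^C$, the error is at most $k^Ce^{-k}$. Since $\varphi$ vanishes on $\supp\kappa$, the right-hand side becomes $-\mu_j$. Hence
$$\Big|\int_{\mathcal C}p\,\varphi_0U\,du\Big|\geq\tfrac12e^{-C_2\Lambda}.$$

On the vertical sides, at height $\eta$, we have $|p|\leq(C\eta)^N$, while $|\varphi_0U|\leq(k/\eta)^C$ by Lemma \ref{reciprocal}. So the part of $\mathcal C$ below a small fixed height contributes at most $k^C2^{-N}=o(e^{-C_2\Lambda})$. The rest of $\mathcal C$ is a fixed compact subset of $\Pi$, on which $|p|\leq e^{C\Lambda}$. At one of its points, therefore, $|\varphi_0U|\geq e^{-C\Lambda}$. Together with Lemma \ref{reciprocal}, this shows that $\varphi_0e^{-k\psi}$ and $V:=Ue^{k\psi}$ are both tame.

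It remains to consider $U'e^{k\psi}=V'+k\omega V$. The upper bound follows from Cauchy's estimates. For the lower bound, fix a closed disc in $\Pi$ with center $u_0$, and maximize $|V(u)|e^{-B\Lambda|u-u_0|^2}$ over it. Since $V$ is tame, the maximum is attained in the interior if the constant $B$ is large. At that point $|V|\geq e^{-C\Lambda}$ and $|V'/V|\leq C\Lambda$, whereas $|k\omega|\geq ck$. So $|V'+k\omega V|\geq e^{-C\Lambda}$ there.
\end{proof}

\subsection{Finitely many roots}
Let $r>0$ be a small constant. Choose finitely many points $x_0\in[0,X-1]$, including $0$, such that the intervals $(x_0-r,x_0+r)$ cover $[0,X-1]$. For large $k$ they also cover $[u_1,X-1]$. Fix one such $x_0$. Let $\Delta$ be the open disc with center $x_0$ and radius $4r$, let $\Delta^+\subset\Pi$ be its upper half, and let $J=\Delta\cap\R$.

\begin{lemma}\label{finite}
The function $\varphi$ has fewer than $n:=\lfloor k/4\rfloor$ zeros in $J$, counted with multiplicity. There is a holomorphic function $\varphi_1$ on $\Delta$, real on $J$, which vanishes at each of them to at least the same order. Moreover, $P:=\varphi_1e^{-k\psi}$ is tame on $\Delta^+$ and bounded there by $k^C$.
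\end{lemma}

\begin{proof}
By \eqref{phase}, \eqref{tail} and Lemma \ref{reciprocal}, we have $\varphi\in C^n(J)$ and $|\varphi^{(n)}|\leq k^C(2kY)^n$ on $J$. Suppose that $\varphi$ has $n$ zeros in $J$. If $r$ is small, the error formula for Hermite interpolation gives
$$|\varphi|\leq k^C\frac{(16rkY)^n}{n!}\leq e^{-k}\qquad\text{on }J.$$
Then $|\varphi_0e^{-k\psi}|\leq2e^{-k}$ on $[x_0,x_0+4r)$, because $h=0$ there. The same function is at most $k^C$ on $\overline\Pi$. By the two-constants theorem it is at most $e^{-ck}$ on a fixed disc in $\Pi$. This contradicts Proposition \ref{tame}.

Let $q$ be the Hermite interpolation polynomial of $\vartheta$ at the zeros of $\varphi$ in $J$, and put $\varphi_1=\varphi_0+q$. Then $\varphi_1$ has the required zeros. Newton's formula and \eqref{tail} give
$$|q|\leq e^{-k}\sum_{j<n}\frac{(16rkY)^j}{j!}\leq e^{-k/2}\qquad\text{on }\Delta.$$
For small $r$ we also have $h\geq-1/4$ on $\Delta^+$. Hence $P=\varphi_0e^{-k\psi}+O(e^{-k/4})$ there.
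\end{proof}

\subsection{Proof of part (b)}
By Lemma \ref{finite}, the restriction of $\kappa$ to $J$ consists of finitely many atoms. By \eqref{cauchy}, $U'$ extends meromorphically to $\Delta$. Its poles are exactly the atoms, they are all double, and $iU'$ is real on $J$. Each atom is a zero of $\varphi$. Each atom other than $u_1$ is a zero of order at least two, since $\varphi\geq0$ near it. Therefore
$$G(u):=i(u-u_1)\,\varphi_1(u)\,U'(u)$$
is holomorphic on $\Delta$ and real on $J$. On $\Delta^+$, Lemma \ref{reciprocal} and Cauchy's estimates give
\begin{equation}\label{factor}
G=i(u-u_1)\cdot P\cdot U'e^{k\psi},\qquad|U'e^{k\psi}|\leq(k/\Im u)^C.
\end{equation}
By reflection, $|G|\leq(k/|\Im u|)^C$ on $\Delta$. Now $\log|G|$ is subharmonic and $\log|\Im u|$ is locally integrable, so $|G|\leq k^C$ on compact subsets of $\Delta$. The three factors in \eqref{factor} are tame on $\Delta^+$. Hence $G$ is tame on the whole disc $\Delta$, and it has $O(\Lambda)$ zeros in $|u-x_0|\leq3r$. This means that
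\begin{equation}\label{divisor}
\sum_{|z-x_0|\leq3r}\big|\ord_z\varphi_1-2\cdot{\bf 1}_{\supp\kappa}(z)\big|=O(\Lambda).
\end{equation}

Thus all but $O(\Lambda)$ zeros of $\varphi$ in $[x_0-3r,x_0+3r]$ are atoms of $\kappa$ and have order exactly two. By Proposition \ref{dual}, the atoms are roots of every extremizer. This proves (b).

\subsection{Proof of part (a)}
Let $x_0-r\leq\alpha<\beta\leq x_0+r$ and $r'\in[r/2,r]$. After a small perturbation, which changes the count of atoms by $O(1)$, we may assume that $\varphi_1$ has no zero on the boundary of the rectangle $[\alpha,\beta]\times[-r',r']$. Let $\mathcal C$ be the upper half of this boundary, running from $\beta$ to $\alpha$. Since $\varphi_1$ is real on $J$, the argument principle and \eqref{phase} show that the number of its zeros in the rectangle is
\begin{equation}\label{argument}
\frac1\pi[\arg\varphi_1]_{\mathcal C}=\frac{2k}{\pi^2}\big(\Phi(e^\beta)-\Phi(e^\alpha)\big)+\frac1\pi[\arg P]_{\mathcal C}.
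\end{equation}

We claim that $[\arg P]_{\mathcal C}=O(\log^4k)$. Let $|z-x_0|\leq2r$. The quantity $\log\max_{|u-z|\leq s}|G(u)|$ is a convex function of $\log s$. It is $O(\Lambda)$ at $s=r/2$ and at $s=r$, because $G$ is tame. So for $c/k\leq s\leq r/2$ it is at least $-C\Lambda\log k$. By \eqref{factor}, on each such disc which lies at height at least $c/k$,
\begin{equation}\label{Plower}
e^{-C\log^3k}\leq\max|P|\leq k^C.
\end{equation}

The part of $\mathcal C$ above height $1/k$ is covered by $O(\log k)$ discs $|u-z|\leq\frac18\Im z$ with $z\in\mathcal C$. By \eqref{Plower} and Lemma \ref{backlund}, each of them contributes $O(\log^3k)$ to the change of $\arg P$.

For the segment $[\alpha,\alpha+i/k]$, apply Lemma \ref{backlund} to $\varphi_1e^{-k\psi(\alpha)}$ on the disc $|u-\alpha|<2/k$. On the upper half of this disc $k\psi$ varies by $O(1)$. So the function is bounded by $k^C$ there, and on the lower half by reflection. The required lower bound comes from \eqref{Plower} for the disc with center $\alpha+i/2k$ and radius $1/8k$. The segment $[\beta,\beta+i/k]$ is treated in the same way, and the claim follows.

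By \eqref{divisor} and \eqref{argument}, the number of atoms of $\kappa$ in $[\alpha,\beta]$ is
$$\frac k{\pi^2}\big(\Phi(e^\beta)-\Phi(e^\alpha)\big)+O(\log^4k).$$
There are no atoms to the left of $u_1$. Also $u_1>-r/2$ for large $k$, and $\Phi(e^{-r/2})=0$. Adding a bounded number of intervals, we find that $\kappa$ has $k\pi^{-2}\Phi(e^x)+O(\log^4k)$ atoms in $(-\infty,x]$, for every $x\leq X-1$. By \eqref{divisor}, the number of distinct zeros of $\varphi$ in $[u_1,x]$ differs from the number of atoms by $O(\Lambda)$. Setting $e^x=\pi^2R^2/d$ and $k=d/2$ completes the proof of Theorem \ref{weyl}.\qed

\section{Proof of Theorem \ref{density}}\label{sec:density}
We bound the mean square of the weights of $\nu$, in the manner of Montgomery's method for counting distinct zeros \cite{M}. The test function is Selberg's minorant; for the use of such functions in the modular bootstrap, see \cite{MP}.

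We may assume that $f$ has finitely many roots in each bounded interval, since otherwise there is nothing to prove. By Proposition \ref{dual}, $\nu$ is then a discrete measure $\sum_n\nu_n\delta_{\tau_n}$, and each $\sqrt{2\tau_n}$ is a root. In this section $k$ is large and fixed, and $a\to0^+$. The symbols $o(\cdot)$ and $O(\cdot)$ may depend on $k$, but $C$ is absolute.

\subsection{A pair correlation measure}
Write $z=y+ix$, and define on the half-plane $y>0$ the measure
$$d\sigma:=(y-a)_+^{2k-3}|Z(z)|^2dx\,dy.$$
For an integrable function $g(x)$ on $\R$,
\begin{equation}\label{pair}
\int g\,d\sigma=\sum_{m,n}\nu_m\nu_n\,\widehat g(\tau_m-\tau_n)W(\tau_m+\tau_n),\qquad W(t):=\gamma(2k-2)\,t^{2-2k}e^{-2\pi at}.
\end{equation}
Let $\Sigma:=\int(1-|x|)_+\,d\sigma$. The function $(1-|x|)_+$ has a nonnegative Fourier transform. By \eqref{pair}, each of its translates therefore has integral at most $\Sigma$. So for $g\geq0$,
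\begin{equation}\label{wiener}
\int g\,d\sigma\leq\Sigma\sum_{n\in\mathbb Z}\ \sup_{|x-n|\leq1}g(x).
\end{equation}

Let $\sigma_0$ be defined like $\sigma$, with $z^{-k}$ in place of $Z(z)$. By Plancherel's theorem, its total mass is
$$\Sigma_0=\int_0^\infty\frac{t^{2k-2}}{\gamma(k)^2}W(2t)\,dt=\frac{c_k}{4\pi a},\qquad c_k:=\frac{2^{2-2k}\gamma(2k-2)}{\gamma(k)^2}.$$
Its mass outside any fixed neighborhood of $0$ is $O(1)$.

\begin{lemma}\label{fold}
Let $g$ be even and continuous, with $g=O(x^{-2})$ at infinity, $g\geq0$ on $[-1,1]$, $g(0)=1$ and $g(1)=0$. Put $g^*(x):=g(x)+|x|^{2-2k}g(1/x)$ for $|x|\geq1$, and $g^*(x):=0$ otherwise. Then
$$\int g\,d\sigma\leq\Sigma_0+\int g^*d\sigma+o(\Sigma_0+\Sigma).$$
\end{lemma}

\begin{proof}
On the half-disc $|z|<1$, use \eqref{modular} to write
$$Z(z)=z^{-k}+\eps-\eps z^{-k}Z(1/z),$$
and expand $|Z|^2$ in the integral $\int_{|z|<1}g\,d\sigma$. The square of the first term contributes $(1+o(1))\Sigma_0$, and that of the second contributes $O(1)$. For the third we substitute $z\mapsto1/z$. Since $(y/|z|^2-a)_+\leq|z|^{-2}(y-a)_+$ for $|z|\geq1$, its square contributes at most
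$$\int_{|z|>1}|z|^{2-2k}g(x/|z|^2)\,d\sigma,$$
which is $O(\Sigma)$ by \eqref{wiener}.

The cross terms involving the constant $\eps$ are $o(\Sigma_0+\Sigma)$ by the Cauchy--Schwarz inequality. For the remaining cross term, fix a large number $H$. The region $\Re(1/z)\geq H$ contributes $O(Z(H)\Sigma_0)$, and $Z(H)\to0$ as $H\to\infty$. On the rest of the half-disc we have $|z|^{-2k}\leq(H/y)^k$, so its $\sigma_0$-mass is bounded as $a\to0$. By Cauchy--Schwarz, that region contributes $o(\Sigma_0+\Sigma)$. Hence
$$\int g\,d\sigma\leq\Sigma_0+\int{\bf 1}_{|z|>1}\big(g(x)+|z|^{2-2k}g(x/|z|^2)\big)d\sigma+o(\Sigma_0+\Sigma).$$
The integrand is $O(1/(1+x^2))$. Since $g(\pm1)=0$, it tends to $g^*(x)$ uniformly as $y\to0$. For each $y_0>0$, the region $y\geq y_0$ contributes $O(1)$, both to this integral and to $\int g^*d\sigma$. So \eqref{wiener} allows us to replace the integrand by $g^*$.
\end{proof}

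\subsection{Two test functions}
First take $g=(1-|x|)_+$. Then $g^*=(1-1/|x|)_+|x|^{2-2k}$, and \eqref{wiener} gives $\int g^*d\sigma\leq C\Sigma/k$. By Lemma \ref{fold}, $\Sigma\leq2\Sigma_0$ if $k$ is large and $a$ is small.

Next take
$$g(x)=\frac{\sin^2\pi x}{\pi^2x^2(1-x^2)},\qquad\widehat g(t)=\Big(1-|t|+\frac{\sin2\pi|t|}{2\pi}\Big){\bf 1}_{|t|\leq1}\geq0.$$
For $x>1$,
$$g^*(x)=\frac{x^{8-2k}\sin^2(\pi/x)-\sin^2\pi x}{\pi^2x^2(x^2-1)}.$$
This is nonpositive on $(1,\frac32]$, where $\sin(\pi/x)=\sin(\pi(x-1)/x)\leq|\sin\pi x|$. For large $k$ it is also nonpositive on $[\frac32,2-\frac1k]$, where $|\sin\pi x|\geq2/k$. For $x\geq2-\frac1k$ we have $g^*(x)\leq x^{2-2k}$. By \eqref{wiener}, $\int g^*d\sigma\leq C4^{-k}\Sigma$. Lemma \ref{fold} now gives
$$\int g\,d\sigma\leq\big(1+C2^{-d}+o(1)\big)\Sigma_0.$$
All terms in \eqref{pair} are nonnegative, and we keep only the diagonal ones. In terms of $w_n:=\gamma(k)\nu_n\tau_n^{1-k}$, we obtain
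$$\sum_nw_n^2e^{-4\pi a\tau_n}\leq\frac{1+C2^{-d}+o(1)}{4\pi a}.$$

On the other hand, $Z(y)=y^{-k}+O(1)$ for $0<y\leq1$ by \eqref{modular}, and $Z(y)$ decays exponentially as $y\to\infty$. Therefore
$$\sum_nw_ne^{-4\pi a\tau_n}=\frac{k-1}{2\pi}\int_0^\infty y^{k-2}Z(y+2a)\,dy=\frac1{4\pi a}+O(1).$$
The Cauchy--Schwarz inequality yields
$$4\pi a\sum_ne^{-4\pi a\tau_n}\geq1-C2^{-d}-o(1),$$
which is the first assertion of Theorem \ref{density}. The second follows by partial summation.\qed

\end{document}
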